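\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hcal}{\mathcal H}
\newcommand{\ncal}{\mathcal N}
\newcommand{\ocal}{\mathcal O}
\newcommand{\acal}{\mathcal A}
\newcommand{\bH}{\mathbf H}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Large mass asymptotics on stationary spacetimes]{Large mass asymptotics on stationary spacetimes without Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a spatially compact stationary spacetime, Strohmaier and Zelditch counted the frequencies of the Klein--Gordon field of mass $m$ which lie within a bounded distance of $\nu m$, as $m\to\infty$. We give a short proof of their singularity expansion and of their smoothed and sharp Weyl laws, using only the symbol calculus of semi-classical pseudo-differential operators. A polar decomposition turns the positive frequencies into the spectrum of a scalar operator on the Cauchy hypersurface. The analysis of the propagator is then replaced by two exact identities, cyclicity of the trace and the shift $m\mapsto m+1$. The original singularity theorem omits a proper time term. We prove it with this term restored and show by an example that the correction is necessary.
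\end{abstract}

\maketitle

In \cite{SZ20}, Strohmaier and Zelditch studied the equation $(\Box_g+m^2)u=0$ for large $m$ on a globally hyperbolic stationary spacetime $(M,g)$ of dimension $n\ge2$ with compact Cauchy hypersurface $\Sigma$. The timelike Killing field $Z$ acts on the space $\hcal_m$ of finite energy solutions by the self-adjoint operator $D_Z=-iZ$, which has discrete spectrum $\{\lambda_j(m)\}$ \cite{SZ18}. Given $\nu>0$, the problem is to count the eigenvalues near the `ladder' $\lambda=\nu m$, either sharply or smoothly:
\[
N_{\nu,C}(m)=\#\{j: |\lambda_j(m)-\nu m|\le C\},\qquad
N_{\nu,\psi}(m)=\sum_j\psi(\lambda_j(m)-\nu m).
\]
Here $C>0$, and throughout the article $\hat\psi(t)=\int\psi(u)e^{-itu}du$ belongs to $C_0^\infty(\R)$.

The proof in \cite{SZ20} passes to $M\times S^1$, where $m$ becomes a Fourier mode. It writes the traces in terms of the Duistermaat--H\"ormander propagator, and follows the canonical relation and symbol of that Fourier integral operator through a chain of restrictions and push-forwards. The purpose of this article is to give a proof which stays on $\Sigma$ and needs no Fourier integral operators, no stationary phase lemma and no previously known trace formula. The only microlocal facts we quote are the textbook properties of the symbol calculus listed in Section \ref{PDO}.

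\subsection{The generating function}
The smoothed counts are the Fourier coefficients of the Hardy distribution
\[
\Upsilon_{\nu,\psi}(s)=\sum_{m=0}^\infty N_{\nu,\psi}(m)e^{ims},
\]
called $\Upsilon^{(1)}_{+,\nu,\psi}$ in \cite{SZ20}. Any finite number of terms may be dropped without changing its singularities. The model singularities at $s=0$ are $\mu_k(s)=\int_1^\infty u^ke^{isu}du$.

\medskip
\noindent{\bf Notational conventions.} We put $d=n-1$ and $\hbar=1/m$. The mass is real except in sums over $m$, and it is always assumed large. As in \cite{SZ20}, we take the spacetime in standard form: $M=\R\times\Sigma$, $Z=\partial_t$, and
\[
g=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad |\beta|_h<N,
\]
with coefficients independent of $t$. Points of $T^*\Sigma$ are written $\rho=(x,\xi)$, and $\jx=(1+|\xi|_h^2)^{1/2}$.

\subsection{The Killing flow and its action}
The asymptotics are governed by the Killing flow on the space $\ncal_1(\nu)$ of unit mass geodesics of energy $\nu$. In Section \ref{GEO} we identify it with the Hamilton flow $\Phi_t$ of
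\[
p(x,\xi)=\beta\cdot\xi+N\jx\qquad\text{on}\qquad \ncal_1(\nu)=\{p=\nu\}\subset T^*\Sigma .
\]
The number $\nu$ is \emph{admissible} if this set is non-empty and $dp\ne0$ on it. We write $\mu_L=dx\,d\xi/dp$ for its Liouville measure, and call $t\in\R$ a \emph{period} of $\rho$ if $\Phi_t\rho=\rho$. The \emph{proper time} and the \emph{action} are
\begin{equation}\label{action}
\tau(t,\rho)=\int_0^t\frac{N}{\jx}(\Phi_{t'}\rho)\,dt',\qquad S(t,\rho)=\nu t-\tau(t,\rho).
\end{equation}

\section{Statement of results}

In all three theorems $\nu$ is admissible, and
\[
a_0(\nu,\psi)=(2\pi)^{-n+1}\,\hat\psi(0)\,\mu_L(\ncal_1(\nu)).
\]

\begin{theo}\label{T1}
{\rm(i)} The singular support of $\Upsilon_{\nu,\psi}$ is contained in
\[
\{S(t,\rho): t\in\supp\hat\psi,\ \rho\in\ncal_1(\nu),\ \Phi_t\rho=\rho\}+2\pi\Z .
\]
{\rm(ii)} Suppose that $S(t,\rho)\notin2\pi\Z$ whenever $t\in\supp\hat\psi\setminus\{0\}$ is a period of $\rho\in\ncal_1(\nu)$. Then $\Upsilon_{\nu,\psi}$ is conormal at $s=0$, and modulo functions smooth near $0$,
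\[
\Upsilon_{\nu,\psi}(s)\sim a_0(\nu,\psi)\mu_{n-2}(s)+a_1(\nu,\psi)\mu_{n-3}(s)+\cdots .
\]
\end{theo}

\begin{theo}\label{T2}
If no point of $\ncal_1(\nu)$ has a non-zero period in $\supp\hat\psi$, then there is a complete asymptotic expansion
\[
N_{\nu,\psi}(m)\sim m^{n-2}\sum_{k\ge0}a_k(\nu,\psi)m^{-k},\qquad m\to\infty .
\]
\end{theo}

\begin{theo}\label{T3}
Suppose that the union of the closed orbits in $\ncal_1(\nu)$ has Liouville measure zero. Then $N_{\nu,\psi}(m)=a_0(\nu,\psi)m^{n-2}+o(m^{n-2})$ for every $\psi$, and for every $C>0$,
\[
N_{\nu,C}(m)=2C(2\pi)^{-n+1}\mu_L(\ncal_1(\nu))\,m^{n-2}+o(m^{n-2}).
\]
\end{theo}

\subsection{Comparison with the statements of \cite{SZ20}}\label{COMP}
Theorems \ref{T2} and \ref{T3} contain Theorems 1.2 and 1.3 and Lemma 1.4 of \cite{SZ20}, now for real $m$. The sharp law is stated there for non-degenerate closed orbits. Each such orbit is isolated among those of nearby period, so there are only countably many, and for $n\ge3$ they form a null set. For $n=2$ the sharp law cannot hold for all $C$, because $N_{\nu,C}(m)$ is an integer.

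Theorem \ref{T1} differs from \cite[Theorem 1.1]{SZ20} in two places. There, (i) is stated with $\nu t$ in place of $\nu t-\tau$, and (ii) is stated for all $\hat\psi$ supported in $(-\pi/\nu,\pi/\nu)$. Both assertions are false in general, as the example in Section \ref{EX} shows. The term $\tau$ is the angle through which a null geodesic of $M\times S^1$ turns around the circle.

The hypothesis of (ii) always holds when $\supp\hat\psi$ is close enough to $0$. It holds on the whole interval $(-\pi/\nu,\pi/\nu)$ if $\nu>\max N$ or if $\beta=0$. Indeed, in these cases $\nu-N/\jx$ takes values in $[0,\nu)$ on $\ncal_1(\nu)$ and does not vanish identically on any orbit. Hence $0<|S|<\pi$ at non-zero periods in that interval.

\subsection{Relation to earlier work}
Ladder asymptotics for compact elliptic problems are due to Guillemin and Uribe \cite{GU89}. McCormick \cite{Mc} extended \cite{SZ20} to Kaluza--Klein spacetimes, again by the Fourier integral method. In both articles the singularities lie at holonomies of closed orbits, which is the role of $e^{iS}$ here. For scalar semi-classical operators, results like Theorems \ref{T2} and \ref{T3} are classical \cite{PR,BU}. We do not use them.

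Several ingredients of our proof are adapted from elsewhere. The first order form of the Klein--Gordon equation on the energy space is standard \cite{Ge}. So is the diagonalization of systems by pseudo-differential projections; see \cite{Ca} and its references. Lemma \ref{root} is a semi-classical case of Seeley's theorem \cite{Se}. The plan of reducing the trace to very short times, and computing it there by successive approximation, is Ivrii's \cite{Iv}. Parametrix-free arguments of the same kind, using resolvents, appear in \cite[Chapter 12]{DS} and \cite{ADF}, and commutators are used to compute traces in \cite{Ro}. The removal of a neighborhood of the closed orbits in Section \ref{SHARP} is the argument of Duistermaat--Guillemin \cite{DG} and Ivrii.

Our contribution is to combine an exact scalar reduction (Proposition \ref{red}) with two short trace arguments. The first (Lemma \ref{decay}) treats small times and non-periodic times at once. The second (Section \ref{SING}) finds the actions by summation by parts in $m$.

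\subsection{Organization}
Sections \ref{GEO} and \ref{PDO} contain the geometric and analytic background. The scalar operator is constructed in Section \ref{RED} and its traces are computed in Section \ref{TRACE}. The theorems are proved in Sections \ref{SING} and \ref{SHARP}. Section \ref{EX} treats product spacetimes and the counterexample.

\section{Geometry of the mass shell}\label{GEO}

Let $(E,\xi)$ be dual to $(t,x)$. The dual metric is $-N^{-2}(E-\beta\cdot\xi)^2+|\xi|_h^2$, so the unit mass shell consists of the two sheets $E=\beta\cdot\xi\pm N\jx$. Since $|\beta|_h<N$ and $\Sigma$ is compact, $\pm E\ge c\jx$ on them. In particular only the sheet $E=p$ meets $E=\nu$, and the level sets of $p$ are compact.

Up to parametrization, the geodesics on this sheet are the Hamilton curves of $p-E$, namely $t\mapsto(t,\Phi_{-t}\rho)$ with $E=p(\rho)$. Labeling them by $\rho$ identifies the space of these geodesics symplectically with $T^*\Sigma$, the energy with $p$, and translation by $t$ with $\Phi_t$. Along such a curve $|dx/dt+\beta|_h=N|\xi|_h/\jx$. Proper time therefore elapses at the rate
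\begin{equation}\label{rate}
N/\jx=p-\xi\cdot\partial_\xi p .
\end{equation}
This explains \eqref{action}, and shows that $S=\int\xi\cdot dx$ along orbits in $\ncal_1(\nu)$. In \cite{SZ20} admissibility is defined through the homogeneous extension of $p-\nu$ to $T^*(\Sigma\times S^1)$. By Euler's identity the two definitions agree.

\section{Background on pseudo-differential operators}\label{PDO}

Let $\Psi^k$ denote the semi-classical pseudo-differential operators on $\Sigma$, scalar or matrix valued, whose local symbols have expansions $a\sim\sum\hbar^ja_j$ with $a_j\in S^{k-j}_{1,0}$ independent of $\hbar$. The principal symbol is $\sigma(A)=a_0$, and $\WF(A)\subset T^*\Sigma$ is the closure of the union of the supports of the $a_j$. We write $\Psi^c$ for the operators with compact $\WF$. An operator is \emph{negligible} if it is $O(\hbar^\infty)$ between any two Sobolev spaces. We use the following facts \cite[Chapters 4, 9, 14]{Zw}, \cite[Appendix E]{DZ}.

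\begin{enumerate}
\item[(P1)] The calculus is closed under products, adjoints and asymptotic sums. In a chart, $AB$ has symbol $\sim\sum_\alpha\hbar^{|\alpha|}\partial_\xi^\alpha a\,D_x^\alpha b/\alpha!$, with remainders controlled by finitely many seminorms. In particular, for scalar operators $\frac i\hbar[A,B]$ has principal symbol $\{\sigma(A),\sigma(B)\}$. The kernel of $\sigma$ on $\Psi^k$ is $\hbar\Psi^{k-1}$. There is a linear quantization with $\sigma(\Op(a))=a$, $\WF(\Op(a))\subset\supp a$ and $\Op(1)=1$.
\item[(P2)] Operators in $\Psi^k$ are uniformly bounded $H^s_\hbar\to H_\hbar^{s-k}$. If $k<-d$, their trace norm is $O(\hbar^{-d})$.
\item[(P3)] Let $A\in\Psi^k$. If $|\sigma(A)^{-1}|\le c^{-1}\jx^{-k}$, then $A^{-1}\in\Psi^{-k}$ for small $\hbar$. If this bound holds only on $\WF(B)$, where $B\in\Psi^0$, then $B-YA$ is negligible for some $Y\in\Psi^{-k}$. If $A=A^*$ and $\sigma(A)\ge c\jx^k$ with $k\ge0$, then $A\ge c/2$ for small $\hbar$.
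\end{enumerate}

A family $A(z)$ is \emph{smooth} if its expansions and remainder estimates may be differentiated in $z$, locally uniformly. Its wave front set is then formed in the variables $(z,\rho)$.

\begin{lem}\label{root}
If $Q\in\Psi^2$ is self-adjoint and $\sigma(Q)\ge c\jx^2$, then $Q^{1/2}\in\Psi^1$, with principal symbol $r=\sigma(Q)^{1/2}$.
\end{lem}

\begin{proof}
Start with $R=\operatorname{Re}\Op(r)$. If $Q-R^2=\hbar^jB$ with $B\in\Psi^{2-j}$, then $y=\int_0^\infty e^{-ur}\sigma(B)e^{-ur}du\in S^{1-j}$ solves $ry+yr=\sigma(B)$. Adding $\hbar^j\operatorname{Re}\Op(y)$ to $R$ thus improves the error by one order. Asymptotic summation gives a self-adjoint $R\in\Psi^1$ with $Q-R^2$ negligible. Both $Q$ and $R$ are bounded below by a positive constant, so
\[
Q^{1/2}-R=\int_0^\infty e^{-uQ^{1/2}}(Q-R^2)e^{-uR}\,du .
\]
Hence $\|Q^l(Q^{1/2}-R)R^l\|=O(\hbar^\infty)$ for every $l$. By ellipticity, $Q^{1/2}-R$ is negligible.
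\end{proof}

\section{The Hilbert space $\hcal_m$ and a scalar operator}\label{RED}

Put $L^2=L^2(\Sigma,N^{-1}dV_h)$, a space which does not depend on $m$.

\begin{prop}\label{red}
There is a scalar operator $H\in\Psi^1$, self-adjoint on $L^2$ and with $\sigma(H)=p$, such that for large $m$ the $\lambda_j(m)$ are exactly the eigenvalues of $mH$ and of $-mH$, with multiplicities.
\end{prop}

\begin{proof}
Let $V=-i\hbar\beta^j\partial_j$. The Klein--Gordon equation is the Euler--Lagrange equation of $\int(-\|\hbar D_tu-Vu\|^2+\|\hbar N\,d_xu\|^2+\|Nu\|^2)\,dt$, with norms in $L^2$. It therefore reads
\[
(\hbar D_t)^2u=(V+V^*)\hbar D_tu+Qu,\qquad \langle Qu,u\rangle=\|\hbar N\,d_xu\|^2-\|Vu\|^2+\|Nu\|^2 .
\]
Here $\sigma(Q)=\kappa^2:=N^2\jx^2-(\beta\cdot\xi)^2\ge c\jx^2$, and the energy is a multiple of $\|\hbar D_tu\|^2+\langle Qu,u\rangle$. The map $u\mapsto(\hbar D_tu,Q^{1/2}u)|_{t=0}$ identifies $\hcal_m$ with $L^2\oplus L^2$, and $\hbar D_Z$ with
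\[
\bH=\begin{pmatrix}V+V^*&Q^{1/2}\\ Q^{1/2}&0\end{pmatrix}\in\Psi^1,\qquad
\sigma(\bH)=\begin{pmatrix}2\beta\cdot\xi&\kappa\\ \kappa&0\end{pmatrix}.
\]
The eigenvalues of $\sigma(\bH)$ are $\beta\cdot\xi\pm N\jx$, so $\bH$ is elliptic and invertible. The positive eigenvalue $p$ has the unit eigenvector $w=(p,\kappa)^T/\sqrt{p^2+\kappa^2}$, whose first component satisfies $w_1\ge c>0$. By Lemma \ref{root}, $|\bH|=(\bH^2)^{1/2}\in\Psi^1$. Hence the positive spectral projection $\Pi=\frac12(1+\bH|\bH|^{-1})$ lies in $\Psi^0$ and has principal symbol $ww^*$.

Let $Y$ be the first column of $\Pi\bH$, so that $\sigma(Y)=pw_1w$. Lemma \ref{root} applies to $Y^*Y$. Thus
\[
W=Y(Y^*Y)^{-1/2}\in\Psi^0
\]
is an isometry of $L^2$ into the range of $\Pi$, and $\sigma(W)=w$. Now $\Pi-WW^*$ is an orthogonal projection with principal symbol zero. Its norm is $O(\hbar)$, so it vanishes. Therefore $H=W^*\bH W$ is unitarily equivalent to the positive part of $\bH$, and $\sigma(H)=w^*\sigma(\bH)w=p$. Finally, complex conjugation of solutions changes the sign of $D_Z$.
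\end{proof}

\section{Ladder traces}\label{TRACE}

From now on all operators are scalar. We put
\[
P=m(H-\nu),\qquad U(t)=e^{itP}.
\]

\subsection{Localization to the energy surface}

\begin{lem}\label{loc}
We have $N_{\nu,\psi}(m)=\Tr\psi(P)+O(\hbar^\infty)$. If $X=\Op(\chi)$, where $\chi\in C_0^\infty(T^*\Sigma)$ equals $1$ near $\ncal_1(\nu)$, then for every $A\in\Psi^0$,
\[
\Tr(A\psi(P))=\frac1{2\pi}\int\hat\psi(t)\Tr(AXU(t))\,dt+O(\hbar^\infty).
\]
\end{lem}

\begin{proof}
Let $k>d$. The negative $\lambda_j(m)$ contribute at most $C_k\hbar^k\Tr(H+\nu)^{-k}=O(\hbar^{k-d})$. By (P3), $1-X=Y(H-\nu)^k$ up to a negligible term, with $Y\in\Psi^{-k}$. The operator $Y(H-\nu)^k\psi(P)=\hbar^kYP^k\psi(P)$ has trace norm $O(\hbar^{k-d})$, since $u^k\psi(u)$ is bounded. Now apply Fourier inversion to $\psi$.
\end{proof}

\subsection{Egorov's theorem and the mass shift}
For an operator $A=A(m)$, write $A^+(m)=A(m+1)$. In a chart, this replaces the symbol $a(x,\xi;\hbar)$ by
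\[
a\Big(x,\frac{\xi}{1+\hbar};\frac{\hbar}{1+\hbar}\Big).
\]
Taylor expansion in $\hbar$ has two consequences. First, if $A\in\Psi^c$, then $A^+\in\Psi^c$, $\sigma(A^+)=\sigma(A)$ and $\WF(A^+)\subset\WF(A)$. Second, the symbol of $P^+-P=\hbar^{-1}((1+\hbar)H^+-H)-\nu$ has an expansion in non-negative powers of $\hbar$. By \eqref{rate}, its leading term is $N/\jx-\nu$.

\begin{lem}\label{egorov}
If $A\in\Psi^c$, then $U(t)AU(-t)$ and $U^+(t)AU(-t)$ are smooth families in $\Psi^c$, with wave front sets in $\{(t,\rho):\Phi_t\rho\in\WF(A)\}$. Their principal symbols are
\[
\sigma(A)\circ\Phi_t\qquad\text{and}\qquad(\sigma(A)\circ\Phi_t)\,e^{-iS(t,\cdot)},
\]
respectively. Smooth dependence of $A$ on parameters is preserved.
\end{lem}

\begin{proof}
The usual proof of Egorov's theorem covers both cases. The two families solve $\partial_tB=i(P'B-BP)$, $B(0)=A$, with $P'=P$ or $P'=P^+$. The right side maps $\Psi^c$ to itself without enlarging $\WF$. On principal symbols it acts by $b\mapsto\{p,b\}+i\delta b$, where $\delta=0$ or $\delta=N/\jx-\nu$. The stated symbols solve the resulting transport equations.

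Quantize them, and remove the error order by order by solving the same transport equation with a source. Asymptotic summation gives a family with the stated properties which solves the initial value problem up to negligible terms. By Duhamel's formula it differs negligibly from the exact solution. Here we use that $U$ and $U^+$ commute with the elliptic operators $H$ and $H^+$, and so are uniformly bounded on every $H^s_\hbar$.
\end{proof}

\subsection{Decay away from the periods}
For $b\in C_0^\infty(T^*\Sigma)$, the function
\[
g_b(t,\rho)=\frac{b(\Phi_t\rho)-b(\rho)}{t}
\]
extends smoothly to $t=0$, where it equals $\{p,b\}$. The union over all $b$ of the sets $\{g_b\ne0\}$ is
\[
\ocal=\{(t,\rho):\Phi_t\rho\neq\rho\}\cup\{(0,\rho):dp(\rho)\ne0\}.
\]
Thus $\ocal$ is open. It contains $\{0\}\times\ncal_1(\nu)$, so there is $t_0>0$ such that no point of $\ncal_1(\nu)$ has a period with $0<|t|\le t_0$.

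\begin{lem}\label{decay}
Let $A(t)$ be a smooth family whose wave front set is a compact subset of $\ocal$. Then for every $k$, and $t$ in a bounded interval,
\[
|\Tr(A(t)U(t))|\le C_k\,\hbar^{-d}(1+|t|/\hbar)^{-k}.
\]
\end{lem}

\begin{proof}
Choose finitely many $b_j$ such that the $g_j=g_{b_j}$ have no common zero on $\WF(A)$, and put $B_j=\Op(b_j)$. By Lemma \ref{egorov},
\[
G_j(t)=t^{-1}\big(U(t)B_jU(-t)-B_j\big)
\]
is a smooth family with principal symbol $g_j$. Let $A_j=\Op\big(\sigma(A)\bar g_j/\sum_l|g_l|^2\big)$. Then $A=\sum A_jG_j+\hbar A_0$, where $A_0$ and the $A_j$ are smooth families with wave front sets in $\WF(A)$. Cyclicity of the trace gives
\[
t\Tr(A_jG_jU)=\Tr(A_jUB_j)-\Tr(A_jB_jU)=\Tr([B_j,A_j]U).
\]
Hence
\[
t\Tr(AU)=\hbar\Tr(A'U),\qquad A'=tA_0+\sum\hbar^{-1}[B_j,A_j].
\]
The family $A'$ again satisfies the hypothesis of the lemma. Iterating, and using (P2), we get $(t/\hbar)^k\Tr(AU)=O(\hbar^{-d})$ for all $k\ge0$.
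\end{proof}

\subsection{Times of order $\hbar$}

\begin{lem}\label{short}
Let $A\in\Psi^c$, with $dp\ne0$ on $\WF(A)$, and put $F(r)=(2\pi\hbar)^d\Tr(AU(\hbar r))$. There are Schwartz functions $F_j$, independent of $\hbar$, and exponents $M_k$, such that
\[
\Big|F(r)-\sum_{j<k}\hbar^jF_j(r)\Big|\le C_k\hbar^k(1+|r|)^{M_k}\qquad(r\in\R,\ k\ge1).
\]
Moreover $\int F_0(r)\,dr=2\pi\int_{\ncal_1(\nu)}\sigma(A)\,d\mu_L$.
\end{lem}

\begin{proof}
By a partition of unity we may assume that $\WF(A)$ lies over a single chart, in which $A$ has symbol $\sum\hbar^ja_j$. For $c$ supported in $\WF(A)$, let $c(x,\hbar D)$ be its standard quantization in that chart, cut off on the right by a function equal to $1$ near the projection of $\WF(A)$. Its trace is $(2\pi\hbar)^{-d}\int c\,dx\,d\xi$. Put $q=p-\nu$. By (P1), the symbol of $c(x,\hbar D)(H-\nu)$ is $\sim qc+\sum_{l\ge1}\hbar^lL_lc$, with differential operators $L_l$. Define $c_j(r,x,\xi)$ recursively by
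\[
\partial_rc_j=i\sum_{l=1}^je^{-irq}L_l(e^{irq}c_{j-l}),\qquad c_j|_{r=0}=a_j .
\]
Each $c_j$ is a polynomial in $r$ whose coefficients are smooth and supported in $\WF(A)$, and $c_0=\sigma(A)$.

Let $B(r)$ be the quantization of $e^{irq}\sum_{j<k}\hbar^jc_j$. Each derivative of this symbol grows at most polynomially in $r$. So $B(0)-A$ and $\partial_rB-iB(H-\nu)$ have trace norm at most $\hbar^{k-d}$ times a polynomial in $|r|$. Since $U(\hbar r)=e^{ir(H-\nu)}$ is unitary, Duhamel's formula gives a bound of the same form for $B(r)-AU(\hbar r)$. Taking traces proves the estimate, with
\[
F_j(r)=\int e^{irq}c_j(r,x,\xi)\,dx\,d\xi .
\]
As $q$ is a submersion near $\WF(A)$, it pushes the coefficients of $c_j$ forward to functions in $C_0^\infty(\R)$. Hence $F_j$ is Schwartz. The last assertion is Fourier inversion at $q=0$.
\end{proof}

\subsection{The weighted expansion}

\begin{prop}\label{exp}
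Let $A\in\Psi^0$, and suppose that no point of $\WF(A)\cap\ncal_1(\nu)$ has a non-zero period in $\supp\hat\psi$. Then $m^{1-d}\Tr(A\psi(P))$ has a complete expansion in non-negative powers of $\hbar$, with leading term
\[
(2\pi)^{-d}\,\hat\psi(0)\int_{\ncal_1(\nu)}\sigma(A)\,d\mu_L .
\]
\end{prop}

\begin{proof}
By Lemma \ref{loc} we may replace $A$ by $AX$. Taking $\supp\chi$ close to $\ncal_1(\nu)$, we arrange that $dp\ne0$ on $\WF(A)$ and that $\supp\hat\psi\times\WF(A)$ is a compact subset of $\ocal$. The substitution $t=\hbar r$ gives
\[
m^{1-d}\Tr(A\psi(P))=(2\pi)^{-d-1}\int\hat\psi(\hbar r)F(r)\,dr .
\]
Consider $R_k(r)=\hat\psi(\hbar r)\big(F(r)-\sum_{j<k}\hbar^jF_j(r)\big)$. By Lemma \ref{short}, it is $O(\hbar^k(1+|r|)^{M_k})$. By Lemma \ref{decay}, applied to $\hat\psi(t)A$, and because the $F_j$ are Schwartz, it is also $O((1+|r|)^{-M_k-4})$. The geometric mean of these two bounds is $O(\hbar^{k/2}(1+|r|)^{-2})$. Therefore
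\[
\int\hat\psi(\hbar r)F(r)\,dr=\sum_{j<k}\hbar^j\int\hat\psi(\hbar r)F_j(r)\,dr+O(\hbar^{k/2}).
\]
Since $k$ is arbitrary, it only remains to expand $\hat\psi(\hbar r)$ by Taylor's formula.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{SING}

Theorem \ref{T2} is the case $A=1$ of Proposition \ref{exp}, combined with Lemma \ref{loc}.

\begin{proof}[Proof of Theorem \ref{T1}\,(i)]
Let $s_0$ lie outside the stated set. Then $\supp\hat\psi\times\ncal_1(\nu)$ is covered by the two open sets
\[
\ocal_1=\{(t,\rho):\Phi_t\rho\ne\rho\},\qquad \ocal_2=\{(t,\rho):e^{i(s_0-S(t,\rho))}\ne1\}.
\]
So is $\supp\hat\psi\times\WF(X)$, for a suitable $X$ in Lemma \ref{loc}. A partition of unity gives $\hat\psi(t)X=A_1(t)+A_2(t)$, with $\WF(A_j)$ compact in $\ocal_j$. We may take $A_1=0$ near $t=0$, and both families zero outside a compact interval $I$. By Lemma \ref{decay}, $A_1$ contributes $O(m^{-\infty})$ to $N_{\nu,\psi}(m)$, and hence a smooth function to $\Upsilon_{\nu,\psi}$.

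To treat $A_2$, choose an open interval $J\ni s_0$ such that $e^{i(s-S)}\ne1$ on $J\times\WF(A_2)$. Let $\acal$ be the space of smooth families $A(s,t)$, $s\in J$, with wave front set in $J\times\WF(A_2)$. For $A\in\acal$ and a fixed large integer $m_0$, put
\[
\Upsilon[A](s)=\sum_{m\ge m_0}e^{ims}\int_I\Tr(A(s,t)U(t))\,dt .
\]
The integrals and all their $s$-derivatives are $O(m^d)$, locally uniformly. So the series converges in $\mathcal D'(J)$, and $\Upsilon[\hbar^kA]\in C^{k-d-2}(J)$ for $k\ge d+2$. We must show that $\Upsilon[A_2]$ is smooth.

For $B\in\acal$ define
\[
\widetilde B=B^+U^+(t)U(-t)=U^+(t)\big(U(-t)BU(t)\big)^+U(-t).
\]
By the second expression and Lemma \ref{egorov}, $\widetilde B\in\acal$ and $\sigma(\widetilde B)=\sigma(B)e^{-iS}$. By the first expression, the value of $\Tr(\widetilde BU)$ at $m$ is that of $\Tr(BU)$ at $m+1$. Thus the series $\Upsilon[B-e^{is}\widetilde B]$ telescopes to a single term, which is smooth.

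Given $A\in\acal$ and $k\ge0$, take
\[
B=\hbar^k\Op\Big(\frac{\sigma(A)}{1-e^{i(s-S)}}\Big).
\]
Since $(\hbar^k)^+=\hbar^k(1+\hbar)^{-k}$, we have $\hbar^kA-(B-e^{is}\widetilde B)=\hbar^{k+1}A'$ with $A'\in\acal$. Hence $\Upsilon[\hbar^kA]-\Upsilon[\hbar^{k+1}A']$ is smooth. By induction, $\Upsilon[A_2]\in C^{k-d-2}(J)$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,(ii)]
Split $\hat\psi$ into a part supported in $[-t_0,t_0]$ and a part supported in $\supp\hat\psi\setminus\{0\}$. By (i), the second part contributes a function smooth near $s=0$. By Theorem \ref{T2}, the first contributes $\sum_m a(m)e^{ims}$ up to a smooth function, where $a(u)\sim\sum a_k(\nu,\psi)u^{n-2-k}$ is a symbol on $\R$ vanishing for $u\le0$. Poisson summation gives
\[
\sum_ma(m)e^{ims}=\sum_{l\in\Z}\int a(u)e^{iu(s+2\pi l)}\,du .
\]
The terms with $l\ne0$ have a smooth sum for $|s|<2\pi$, by integration by parts. The term $l=0$ is conormal at $0$ and has the asserted expansion.
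\end{proof}

\section{Proof of Theorem \ref{T3}}\label{SHARP}

Fix a Schwartz function $\psi_0\ge0$ with $\supp\hat\psi_0\subset[-t_0,t_0]$ and $\psi_0\ge1$ on $[-C-1,C+1]$. For instance, take $\psi_0(u)=2|f(\delta u)|^2$ with $\hat f\in C_0^\infty$, $f(0)=1$ and $\delta$ small. Given $\psi$, let $\psi_1$ be the convolution of $\psi_0$ with $u\mapsto\max_{|v-u|\le1}|\psi(v)|$. Then $\psi_1$ is Schwartz, $\psi_1\ge|\psi|$, and $\supp\hat\psi_1\subset[-t_0,t_0]$.

The points of $\ncal_1(\nu)$ with a non-zero period in $\supp\hat\psi$ form a null set $K$. It is compact, because these periods satisfy $|t|>t_0$. Given $\epsilon>0$, choose a real $b\in C_0^\infty(T^*\Sigma)$, equal to $1$ near $K$, with $\int b^2d\mu_L<\epsilon$. Put $B=\Op(b)$. Computing in an eigenbasis of $P$, we find
\[
|\Tr\psi(P)-\Tr((1-B^*B)\psi(P))|=|\Tr(B^*B\psi(P))|\le\Tr(B^*B\psi_1(P)).
\]
Proposition \ref{exp} applies to the pairs $(1-B^*B,\psi)$ and $(B^*B,\psi_1)$. It gives
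\[
\limsup_{m\to\infty}\big|m^{2-n}N_{\nu,\psi}(m)-a_0(\nu,\psi)\big|\le(2\pi)^{-d}\big(|\hat\psi(0)|+\hat\psi_1(0)\big)\epsilon .
\]
Letting $\epsilon\to0$ proves the first assertion.

Now put $u_j=\lambda_j(m)-\nu m$ and $c_\nu=(2\pi)^{-d}\mu_L(\ncal_1(\nu))$, and consider the finite positive measures
\[
\omega_m=m^{2-n}\sum_j\psi_0(u_j)\,\delta_{u_j}.
\]
The first assertion, applied to $\psi(u)=\psi_0(u)e^{-itu}$, says that $\hat\omega_m(t)\to c_\nu\hat\psi_0(t)$ for every $t$. By L\'evy's continuity theorem, $\omega_m$ converges weakly to $c_\nu\psi_0(u)\,du$. We may therefore integrate the function ${\bf 1}_{[-C,C]}/\psi_0$, which is bounded and has only two discontinuities. The result is $m^{2-n}N_{\nu,C}(m)\to2Cc_\nu$. \qed

\section{Product spacetimes and a flat cylinder}\label{EX}

On a product spacetime, $N=1$ and $\beta=0$, and one may take $H=(1-\hbar^2\Delta_h)^{1/2}$. The admissible values are $\nu>1$, and
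\[
\mu_L(\ncal_1(\nu))=\Vol(S^{n-2})\,\nu(\nu^2-1)^{\frac{n-3}2}\Vol_h(\Sigma),
\]
in agreement with \cite{SZ20}. A closed geodesic of $\Sigma$ of length $L$ gives an orbit of period $t=\nu L/\sqrt{\nu^2-1}$. Its action is $\nu t-t/\nu=L\sqrt{\nu^2-1}$.

Finally we give the example announced in Section \ref{COMP}. Let
\[
\Sigma=\R/\tfrac12\Z,\qquad g=-dt^2+(dx+\tfrac12dt)^2,\qquad \nu=1 .
\]
Then $p=\xi/2+\jx$, and the positive eigenvalues are $mp(4\pi k/m)$, $k\in\Z$. The set $\ncal_1(1)$ consists of the two orbits $\xi=0$ and $\xi=-4/3$. Their velocities $p'(\xi)$ are $1/2$ and $-3/10$, so $\nu$ is admissible and the primitive periods are $1$ and $5/3$.

Choose $\hat\psi$ real and even, supported in $\{1/2<|t|<3/2\}$, with $\hat\psi(\pm1)=\pi$. Linearizing $p$ at the two roots of $p=1$, and using the rapid decay of $\psi$, we obtain for certain real $\theta_m$
\[
N_{1,\psi}(m)=\sum_k\psi(2\pi k)+\sum_k\psi\big(\tfrac{6\pi}5k+\theta_m\big)+o(1).
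\]
By Poisson summation the first sum equals $\frac1{2\pi}\sum_l\hat\psi(l)=1$. The second vanishes, because $\hat\psi=0$ on $\frac53\Z$. Thus $N_{1,\psi}(m)\to1$, and the Abel means $\sum N_{1,\psi}(m)r^m$ of $\Upsilon_{1,\psi}$ at $s=0$ grow like $(1-r)^{-1}$ as $r\to1$.

With $\nu t$ in place of $S$, part (i) of Theorem \ref{T1} would confine the singularities to $\pm1+2\pi\Z$. Since $\supp\hat\psi\subset(-\pi,\pi)$ and $\hat\psi(0)=0$, the version of (ii) in \cite{SZ20} would allow at most a logarithmic singularity at $0$. Both are contradicted. Theorem \ref{T1} accounts for the singularity: on the orbit $\xi=0$ we have $\tau=t$, so its action is zero.

\end{document}
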